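\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\CE}{\mathfrak C_{\mathfrak E}}
\newcommand{\DE}{\mathfrak D_{\mathfrak E}}
\newcommand{\NS}{\mathfrak N_{\mathrm{sim}}}
\newcommand{\NI}{\mathfrak N_{\mathrm{inv}}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\diag}{\operatorname{diag}}

\title[Sums and products of idempotent commutators]
{A short proof of the optimal lengths of commutators of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

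\begin{abstract}
Aouichaoui recently showed that every operator on a complex separable
infinite-dimensional Hilbert space is a sum of three, and a product of two,
commutators of idempotents, that these numbers are optimal, and that they
are also the optimal numbers for three related classes. We give a short
self-contained proof. The sum comes from one application of the contraction
principle to $3\times3$ operator matrices, and the product from an explicit
formula. The summands and the left factor depend linearly on the operator,
and the right factor is fixed. We also shorten the proof of Aouichaoui's
theorem on nilpotent operators similar to their negatives.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\BH$ be the algebra of bounded operators on a complex separable
infinite-dimensional Hilbert space $\HH$. An idempotent is an operator $E$
with $E^2=E$, and an involution is an operator $J$ with $J^2=I$; neither is
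assumed self-adjoint. We consider four subsets of $\BH$:
\begin{align*}
 \CE&=\{EF-FE:E,F\text{ idempotent}\},&
 \NI&=\{T:JT=-TJ\text{ for an involution }J\},\\
 \DE&=\{E-F:E,F\text{ idempotent}\},&
 \NS&=\{T:T\text{ is similar to }-T\}.
\end{align*}
Each of them contains $0$ and is invariant under unitary equivalence. For
$\Delta\subseteq\BH$, the additive length $\ell_+(\Delta)$ is the least
$n\geq1$ such that every operator is a sum of $n$ members of $\Delta$. The
multiplicative length $\ell_\times(\Delta)$ is defined in the same way with
products.

Marcoux, Radjavi and Zhang \cite[Section~7]{MRZ} obtained the bounds
$3\leq\ell_+(\CE)\leq5$, $\ell_\times(\CE)\leq3$ and $\ell_+(\DE)\leq4$.
The questions they left in \cite[Remark~7.17 and Question~7.22]{MRZ} were
settled by the following theorem of Aouichaoui \cite[Theorem~1.1]{A}.

\begin{theorem}\label{thm:main}
If $\Delta$ is any of $\CE$, $\DE$, $\NS$, $\NI$, then
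\[
 \ell_+(\Delta)=3\qquad\text{and}\qquad\ell_\times(\Delta)=2.
\]
\end{theorem}

Our purpose is to give a simpler proof. We keep the starting point of
\cite{A}: the set $\MM$ of operators on $\HH$ that are unitarily equivalent
to one of the form
\[
 A\oplus A\oplus(-A)\oplus(-A)
\]
is contained in all four classes. From there, the additive argument of
\cite{A} uses infinite alternating direct sums and a decomposition lemma of
Davidson and Marcoux \cite[Lemma~2.6(ii)]{DM}. The multiplicative argument
writes a strict contraction as $V^*W$, with isometries $V,W$ made
simultaneously pure by a construction adapted to that contraction, and then
applies the Wold decomposition. The lower bound for $\DE$ is deduced from a
theorem of Rabanovich and Samoilenko on sums of four idempotents \cite{RS}.

None of these tools is needed here, and our proofs use only textbook facts.
We fix finite decompositions of $\HH$ in advance, so that finding the
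summands, or the left factor, becomes a linear problem. For sums, we cover a
$3\times3$ matrix by its three principal $2\times2$ submatrices and complete
each of them to a member of $\MM$. The diagonal is covered twice, and this
factor of two makes the remaining equation contractive. Completing $A$ to
$A\oplus f(A)$ is the idea behind the lemma from \cite{DM}, and inverting
the identity minus a strict contraction is a device that Pop \cite{Pop} used
for sums of commutators in $C^*$-algebras. For products, we let the two
factors carry their signs on opposite ends of
$\CC^4\otimes\KK\otimes\CC^4$. The resulting right factor does not depend on
the operator. Such a factorization was found for $\NI$ and $\DE$ in
\cite[Proposition~3.5]{A}; ours holds in $\CE$ as well. The lower bounds
follow from one spectral argument for all four classes.

The second result of \cite{A} answers a question from
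\cite[Section~2.9]{MRZ}. It is independent of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nilpotent}
There is $M\in\NS\setminus\NI$ with $M^3=0\neq M^2$.
\end{theorem}

For this theorem we use a variant of the example in \cite{A} and only
shorten its verification. We do not reprove the further refinements in
\cite{A}, such as those on the norms of the factors, unitary factors and
Schatten classes.

Sections~\ref{sec:sums} and~\ref{sec:products} contain the additive and the
multiplicative parts of Theorem~\ref{thm:main}.
Theorem~\ref{thm:nilpotent} is proved in Section~\ref{sec:nilpotent}.

\section{Sums of three commutators}\label{sec:sums}

The inclusions below are known. The first one, with the matrix $R$ in its
proof, is \cite[Proposition~2.1]{A}, where it is derived from the
square-root criterion of \cite{DRR,Dr}. For the others, see
\cite[Section~2]{MRZ2}. We check them directly.

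\begin{proposition}\label{prop:inclusions}
One has $\MM\subseteq\CE\subseteq\NI\subseteq\NS\cap\DE$.
\end{proposition}

\begin{proof}
Given $A$, put $B=A\oplus A$ and
\[
 R=\begin{pmatrix}0&A^2+\frac14I\\I&0\end{pmatrix},\qquad
 P=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
 Q=\frac12I+\begin{pmatrix}R&B\\-B&-R\end{pmatrix}.
\]
Since $RB=BR$ and $R^2-B^2=\frac14I$, we have $(Q-\frac12I)^2=\frac14I$.
Thus $P$ and $Q$ are idempotents. Their commutator is
$\left(\begin{smallmatrix}0&B\\B&0\end{smallmatrix}\right)$, which is
unitarily equivalent to $B\oplus(-B)$. Hence $\MM\subseteq\CE$.

For idempotents $E,F$, the involution $2E-I$ anticommutes with $EF-FE$, so
$\CE\subseteq\NI$. Clearly $\NI\subseteq\NS$. Finally, if $T$ anticommutes
with an involution $J$, the idempotent $E=\frac12(I+J)$ satisfies $ET+TE=T$
and $ETE=0$. Then $T=(E+ET)-(E-TE)$ is a difference of idempotents.
\end{proof}

\begin{theorem}\label{thm:sum}
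Every $T\in\BH$ is a sum of three members of $\MM$, which can be chosen to
depend linearly on $T$.
\end{theorem}

\begin{proof}
Write $\HH=\HH_1\oplus\HH_2\oplus\HH_3$ with infinite-dimensional summands,
and fix unitaries $W_i:\HH_i\to\HH_i^\perp\oplus\HH_i^\perp\oplus\HH_i^\perp$.
For $X=(X_{jk})\in\BH$, let $X_i$ be the compression of $X$ to
$\HH_i^\perp$, and put
\[
 f_i(X)=W_i^*\bigl(X_i\oplus(-X_i)\oplus(-X_i)\bigr)W_i\in\mathcal B(\HH_i).
\]
The operator $X_i\oplus f_i(X)$ on $\HH_i^\perp\oplus\HH_i$ belongs to $\MM$.
The sum of these three operators is
\[
 \Sigma(X)=
 \begin{pmatrix}f_1(X)&0&0\\0&X_{22}&X_{23}\\0&X_{32}&X_{33}\end{pmatrix}
 +\begin{pmatrix}X_{11}&0&X_{13}\\0&f_2(X)&0\\X_{31}&0&X_{33}\end{pmatrix}
 +\begin{pmatrix}X_{11}&X_{12}&0\\X_{21}&X_{22}&0\\0&0&f_3(X)\end{pmatrix}.
\]
Set $f(X)=\diag(f_1(X),f_2(X),f_3(X))$. The map $f$ is linear, and
$\|f(X)\|\leq\|X\|$.

Split $T=N+D_0$ into its off-diagonal part $N$ and its block diagonal part
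$D_0$. For every block diagonal $D$,
\[
 \Sigma(N+D)=N+2D+f(N+D).
\]
This equals $T$ exactly when
\[
 D=\tfrac12\bigl(D_0-f(N+D)\bigr).
\]
As a function of $D$, the right side maps the Banach space of block diagonal
operators into itself, with Lipschitz constant at most $\frac12$. It
therefore has a unique fixed point. By uniqueness, this point depends
linearly on $T$, and so do the three summands.
\end{proof}

The lower bounds rest on a familiar symmetry of the spectrum. For
differences of idempotent matrices it is contained in \cite{HP}, and its use
to exclude sums of two operators follows \cite[Proposition~7.7]{MRZ}.

\begin{lemma}\label{lem:lower}
The operator $3I$ is not a sum of two members of $\NS\cup\DE$.
\end{lemma}

\begin{proof}
We first show that, for $T\in\NS\cup\DE$ and $z\neq\pm1$,
\begin{equation}\label{eq:symmetry}
 z\in\sigma(T)\quad\Longrightarrow\quad-z\in\sigma(T).
\end{equation}
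This is clear for $T\in\NS$. Let $T=E-F$ with $E,F$ idempotent, and put
$\alpha=\frac{1+z}2$ and $\beta=\frac{1-z}2$. Then $\alpha\beta\neq0$ and
\[
 (E-\alpha)(E-\beta)=(F-\alpha)(F-\beta)=\alpha\beta I,
\]
so all four factors are invertible. Since $T-z=(E-\alpha)-(F-\beta)$,
\[
 (E-\beta)(T-z)(F-\alpha)=\alpha\beta\bigl((F-\alpha)-(E-\beta)\bigr)
 =-\alpha\beta\,(T+z).
\]
This proves \eqref{eq:symmetry}.

Suppose that $3I=T_1+T_2$ with $T_1,T_2\in\NS\cup\DE$, so that
$\sigma(T_2)=3-\sigma(T_1)$. Take a point $z$ of
$\sigma(T_1)\cup\sigma(T_2)$ with largest real part, say $z\in\sigma(T_1)$.
As $3-z\in\sigma(T_2)$, we have $\operatorname{Re}z\geq\frac32$. By
\eqref{eq:symmetry}, $-z\in\sigma(T_1)$. Hence $3+z\in\sigma(T_2)$, contrary
to the choice of $z$.
\end{proof}

\section{Products of two commutators}\label{sec:products}

\begin{theorem}\label{thm:product}
There is $B\in\MM$ such that every $T\in\BH$ equals $AB$ for some $A\in\MM$,
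which can be chosen to depend linearly on $T$.
\end{theorem}

\begin{proof}
Identify $\HH$ with $\CC^4\otimes\KK\otimes\CC^4$, where $\KK$ is
infinite-dimensional. All indices run from $1$ to $4$. Let $e_{ij}$ be the
matrix units on $\CC^4$, and let
$Z=\diag(\varepsilon_1,\dots,\varepsilon_4)=\diag(1,1,-1,-1)$. Fix sixteen
isometries $S_{ij}$ on $\KK$ with mutually orthogonal ranges. For arbitrary
$A_{kl}\in\mathcal B(\KK)$, the operators
\[
 A=Z\otimes\Bigl(\sum_{k,l}A_{kl}\otimes e_{kl}\Bigr),\qquad
 B=\Bigl(\sum_{i,j}e_{ij}\otimes S_{ij}\Bigr)\otimes Z
\]
belong to $\MM$, and
\[
 AB=\sum_{i,j,k,l}\varepsilon_i\varepsilon_l\;
      e_{ij}\otimes A_{kl}S_{ij}\otimes e_{kl}.
\]
Write $T=\sum_{i,j,k,l}e_{ij}\otimes T_{ijkl}\otimes e_{kl}$ and take
\[
 A_{kl}=\sum_{i,j}\varepsilon_i\varepsilon_l\,T_{ijkl}S_{ij}^*.
\]
Then $A_{kl}S_{ij}=\varepsilon_i\varepsilon_lT_{ijkl}$, and so $AB=T$.
\end{proof}

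\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inclusions},
$\MM\subseteq\Delta\subseteq\NS\cup\DE$. Theorems~\ref{thm:sum}
and~\ref{thm:product} give $\ell_+(\Delta)\leq3$ and
$\ell_\times(\Delta)\leq2$. By Lemma~\ref{lem:lower}, $3I$ is not a sum of
two members of $\Delta$. Since $0\in\Delta$, it is not a member of $\Delta$
either. Hence $\ell_+(\Delta)\geq3$ and $\ell_\times(\Delta)\geq2$.
\end{proof}

\section{A nilpotent operator similar to its negative}\label{sec:nilpotent}

The triangular form used below goes back to \cite[Section~2]{MRZ}. The
choice of clock and shift matrices of odd size, and the resulting parity
obstruction, are due to Aouichaoui \cite[Section~4]{A}. We let the weights
decrease fast enough that a compactness argument can replace the
quantitative estimates given there.

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
For $n\geq1$ put $d_n=3^{n^2}$, $q_n=-e^{i\pi/d_n}$ and $t_n=1+q_n$. Then
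$q_n^{d_n}=1$, the numbers $|t_n|=2\sin(\pi/(2d_n))$ decrease to $0$, and
$t_{n+1}/t_n\to0$. On $\CC^{d_n}$, with basis $(e_j)$ indexed modulo $d_n$,
define unitaries by $U_ne_j=q_n^je_j$ and $V_ne_j=e_{j+1}$. On
$\KK=\bigoplus_n\CC^{d_n}$ let
\[
 U=\bigoplus_nU_n,\qquad V=\bigoplus_nV_n,\qquad
 Q=\bigoplus_nq_nI,\qquad D=I+Q.
\]
Then $UV=QVU$, the operator $Q$ commutes with $U$ and $V$, and $D$ is
compact and injective. On $\HH=\KK\oplus\KK\oplus\KK$ set
\[
 M=\begin{pmatrix}0&D&I\\0&0&DU\\0&0&0\end{pmatrix},\qquad
 S=\begin{pmatrix}QV&0&0\\0&-QV&-V\\0&0&V\end{pmatrix}.
\]
The only nonzero entry of $M^2$ is $K=D^2U$, in position $(1,3)$, and
$M^3=0$. The operator $S$ is invertible. The entries of $SM+MS$ above the
diagonal are $QVD-DQV$, $(Q-D+I)V$ and $D(UV-QVU)$, which all vanish. Thus
$SM=-MS$ and $M\in\NS$.

Suppose that an involution $J=(J_{ij})$ anticommutes with $M$. It preserves
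$\ker M=\KK\oplus0\oplus0$ and $\ker M^2=\KK\oplus\KK\oplus0$, so it is upper
triangular. Put $X=J_{33}$ and $Y=J_{11}$; then $X^2=I$. The $(1,3)$ entries
of $JM^2=M^2J$ and $JM+MJ=0$ give
\[
 YK=KX,\qquad X+Y=-J_{12}DU-DJ_{23}.
\]
In particular, $X+Y$ is compact.

Let $P_n$ be the orthogonal projection of $\KK$ onto its first $n$ summands.
It commutes with $K$. On the range of $P_n$ the operator $K$ has an inverse
of norm $|t_n|^{-2}$, while $\|KP_n^\perp\|=|t_{n+1}|^2$. Hence $YK=KX$
yields
\[
 \|P_n^\perp YP_n\|,\ \|P_nXP_n^\perp\|
 \leq\|J\|\,|t_{n+1}/t_n|^2\longrightarrow0.
\]
By compactness, $\|P_n^\perp(X+Y)\|\to0$. So $\|P_n^\perp XP_n\|\to0$ as
well, and therefore $\|XP_n-P_nX\|\to0$. The same then holds with
$P_n-P_{n-1}$ in place of $P_n$. Consequently, the compressions $X_n,Y_n$ of
$X,Y$ to $\CC^{d_n}$ satisfy
\[
 \|X_n^2-I\|\to0,\qquad\|X_n+Y_n\|\to0,\qquad Y_n=U_nX_nU_n^*.
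\]
Since $\|X_n\|\leq\|J\|$, for large $n$ every matrix $C$ on the segment from
$-X_n$ to $Y_n$ satisfies $\|C^2-I\|<1$, and so has no eigenvalue on the
imaginary axis. By continuity, $-X_n$ and $Y_n$ have the same number of
eigenvalues in the right half-plane, counted with algebraic multiplicity. As
$Y_n$ is similar to $X_n$, the $d_n$ eigenvalues of $X_n$ are divided equally
between the open left and right half-planes. This is impossible because
$d_n$ is odd.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
M.~A. Aouichaoui,
\emph{Optimal lengths of commutators of idempotents and similarity of
nilpotent operators to their negatives}, arXiv:2611.01316 (2026).

\bibitem{DM}
K.~R. Davidson and L.~W. Marcoux,
\emph{Linear spans of unitary and similarity orbits of a Hilbert space
operator}, J. Operator Theory \textbf{52} (2004), 113--132.

\bibitem{Dr}
R.~Drnov\v{s}ek,
\emph{On commutators of idempotents}, arXiv:2311.16724 (2023).

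\bibitem{DRR}
R.~Drnov\v{s}ek, H.~Radjavi and P.~Rosenthal,
\emph{A characterization of commutators of idempotents},
Linear Algebra Appl. \textbf{347} (2002), 91--99.

\bibitem{HP}
R.~E. Hartwig and M.~S. Putcha,
\emph{When is a matrix a difference of two idempotents?},
Linear Multilinear Algebra \textbf{26} (1990), 267--277.

\bibitem{MRZ}
L.~W. Marcoux, H.~Radjavi and Y.~Zhang,
\emph{Around the closure of the set of commutators of idempotents in
$\mathcal B(\mathcal H)$: biquasitriangularity and factorisation},
J. Funct. Anal. \textbf{284} (2023), 109854.

\bibitem{MRZ2}
L.~W. Marcoux, H.~Radjavi and Y.~Zhang,
\emph{Around the closures of the set of commutators and the set of
differences of idempotent elements of $\mathcal B(\mathcal H)$},
J. Operator Theory \textbf{91} (2024), 97--124.

\bibitem{Pop}
C.~Pop,
\emph{Finite sums of commutators},
Proc. Amer. Math. Soc. \textbf{130} (2002), 3039--3041.

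\bibitem{RS}
V.~I. Rabanovich and Yu.~S. Samoilenko,
\emph{When a sum of idempotents or projections is a multiple of the
identity}, Funct. Anal. Appl. \textbf{34} (2000), 311--313.

\end{thebibliography}

\end{document}
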